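\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sM}{\mathcal M}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\bD}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cnd}[1]{\ensuremath{\operatorname{#1}(\phi)}}
\newcommand{\HK}{\ensuremath{\operatorname{HK}(\phi,J)}}

\begin{document}
\title{Two-sided heat kernel estimates for general jump measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
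\maketitle
\vspace{-1cm}

\begin{abstract}
We prove two-sided off-diagonal heat kernel estimates for symmetric Markov processes on doubling spaces whose jump measure is subject only to a tail bound. No density, pointwise lower bound, regularity or invariance of the jump measure is assumed. The estimates are explicit in the jump measure. On spaces of uniform volume growth with reverse doubling, they are equivalent to the Poincar\'e and cutoff Sobolev inequalities. It follows that a bounded perturbation of the coefficients changes the normalized heat kernel, after a linear change of time, by at most a power arbitrarily close to one. An example shows that the power cannot be taken equal to one.
\end{abstract}

\section{Introduction}

Aronson's theorem \cite{Aro} says that a uniformly elliptic change of the coefficients of the Laplacian alters its heat kernel only by constant factors and a linear change of time. Finding the scope of this principle is a basic aim of analysis on metric measure spaces. For diffusions, two-sided estimates are now known to be equivalent to volume doubling, a Poincar\'e inequality and an energy bound for cutoff functions \cite{Gri,Sal,BBK,GT,Eri}.

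For processes with jumps, two-sided estimates have been obtained after prescribing the shape of the \textbf{jump measure} $J$. The main cases are these:
\begin{enumerate}[(i)]
\item $J$ has a stable-like density \cite{CK,CKW21,GHH18}. Here Murugan \cite{Mur} recently showed that a capacity upper bound is the only further condition needed.
\item $J$ has a density with another radial profile, or is accompanied by a diffusion \cite{CKK,CKW20}.
\item $J$ is a stable-like measure carried by the coordinate axes of $\bR^d$ \cite{Xu,KKK,KK}.
\end{enumerate}
Near the diagonal, the shape of $J$ plays no role. Grigor'yan, Hu and Hu \cite{GHH23} proved that under a tail bound on $J$, the near-diagonal lower estimate is equivalent to the Poincar\'e and cutoff Sobolev inequalities; see also \cite{DK,Liu}. Away from the diagonal the heat kernel depends on the fine structure of $J$, and we know of no published two-sided estimate at this level of generality. For instance, the sharp estimates in \cite{CKSWZ} for long-range walks on nilpotent groups are near-diagonal ones.

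This paper removes the assumption on the shape of $J$. The difficulty is that a general jump measure can offer shortcuts that are accessible only from very small sets. Several shortcuts may be aligned, and each may have its own scale. The heat kernel must therefore be described at many scales simultaneously. We prove three results.
\begin{enumerate}[(A)]
\item The hypotheses of the near-diagonal theory already imply explicit two-sided estimates at all pairs of points (Theorem~\ref{t:main}). Under uniform volume growth the converse holds too (Theorem~\ref{t:char}).
\item Under uniform volume growth, Aronson's principle holds for every such process up to an arbitrarily small loss in the exponent (Theorem~\ref{t:stab}).
\item Some loss is unavoidable, even for Brownian motion in $\bR^3$ with added jumps (Theorem~\ref{t:unstab}).
\end{enumerate}

\subsection{Framework and results}

Let $(X,d)$ be a complete separable metric space with a Radon measure $m$ of full support. Write $V(x,R)=m(B(x,R))$ for the measure of an open ball. Throughout, $m$ is \emph{doubling}: $V(x,2R)\le CV(x,R)$ for all $x$ and $R$. Two further volume conditions are used only where stated. \emph{Reverse doubling} means that $V(x,\lambda R)\ge c\lambda^{c}V(x,R)$ for all $x$, $R$ and $\lambda\ge1$. \emph{Uniform volume growth} means that $V(x,R)\le CV(y,R)$ for all $x,y,R$.

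Fix a homeomorphism $\phi$ of $[0,\infty)$ such that, for some $0<\beta_1\le\beta_2$,
\[
C^{-1}\lambda^{\beta_1}\le \phi(\lambda R)/\phi(R)\le C\lambda^{\beta_2}\qquad(R>0,\ \lambda\ge1).
\]
It is convenient to measure lengths in units of time. We put
\[
r(s)=\phi^{-1}(s),\qquad D(x,y)=\phi(d(x,y)),\qquad A_sg(x)=\frac1{V(x,r(s))}\int_{B(x,r(s))}g\,dm .
\]
Fix $\alpha>0$ such that $V(x,r(t))\le C(t/s)^\alpha V(x,r(s))$ for $s\le t$. Under uniform volume growth we write $v(t)=V(o,r(t))$, where $o$ is a base point.

By a \emph{Dirichlet form} we mean a regular symmetric Dirichlet form $(\sE,\sF)$ on $L^2(X,m)$ of the type
\[
\sE(f,f)=\Gamma^c(f)(X)+\frac12\iint (f(x)-f(y))^2\,J(dx,dy),\qquad J(dx,dy)=J(x,dy)\,m(dx).
\]
Here $\Gamma^c$ is the energy measure of the strongly local part, $J$ is symmetric, and either part may vanish. We denote the semigroup by $P_t$, its density by $p_t$, and the semigroup killed outside a ball $B$ by $P_t^B$. Set
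\[
\Gamma_B(f)(dx)=\Gamma^c(f)(dx)+\int_B(f(x)-f(y))^2J(x,dy)\,m(dx).
\]

\begin{definition}\label{d:cond}
In the following conditions, the constants $C,c>0$ and $\delta\in(0,1)$ are independent of the balls and functions.
\begin{enumerate}[(i)]
\item The \textbf{tail bound} \cnd{TJ}: $J(x,B(x,R)^c)\le C/\phi(R)$ for all $x\in X$ and $R>0$.
\item The \textbf{localized lower estimate} \cnd{LLE}: if $B=B(x,R)$, $0<t\le\phi(\delta R)$ and $g\ge0$, then
\[
P^B_tg\ge \frac{c}{V(x,r(t))}\int_{B(x,\delta r(t))}g\,dm\qquad\text{a.e.\ on }B(x,\delta r(t)).
\]
\item The \textbf{Poincar\'e inequality} \cnd{PI}: if $B=B(x,R)$ and $f\in\sF$ is bounded, then
\[
\inf_{\xi\in\bR}\int_{B(x,\delta R)}(f-\xi)^2\,dm\le C\phi(R)\,\Gamma_B(f)(B).
\]
\item The \textbf{cutoff Sobolev inequality} \cnd{CS}: let $B=B(x,R+\rho)$ and $B'=B(x,R')$, where $0<R<R+\rho<R'$. For every bounded $f\in\sF+\bR$ there is $\psi\in\sF$ with $\one_{B(x,R)}\le\psi\le\one_B$ and
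\[
\int_{B'}f^2\,d\Gamma_{B'}(\psi)\le C\int_B\psi^2\,d\Gamma_B(f)+\frac C{\phi(\rho)}\int_{B'}f^2\,dm .
\]
\end{enumerate}
\end{definition}

A \emph{bounded perturbation} of $\sE$ is a Dirichlet form with the same domain whose local energy measures and jump measure are comparable to those of $\sE$. The conditions \cnd{TJ}, \cnd{PI} and \cnd{CS} pass to bounded perturbations. We quote the following result, in which \cnd{CS} is the condition called (ABB) in \cite{GHH23}.

\begin{theorem}[{\cite[\S2]{GHH23}}]\label{t:ghh}
Assume reverse doubling and \cnd{TJ}. Then \cnd{LLE} holds if and only if \cnd{PI} and \cnd{CS} hold.
\end{theorem}

We now define the kernel that appears in our estimates. Let $t>0$, $|\gamma|\le\frac12$ and $\bD_t=\{2^{-j}t:j\ge0\}$. For $s,s'\in\bD_t$ put $\hat s=s\vee s'$ and $S_{s,s'}=A_sR_{s,s'}$, where
\begin{equation}\label{e:step}
R_{s,s'}g(z)=\frac s{\hat s}\Big(\frac{\hat s}{s}\Big)^{\gamma}g(z)+s\int_{\{w:\,D(z,w)\ge\hat s\}}\Big(\frac{D(z,w)\wedge t}{s}\Big)^{\gamma}g(w)\,J(z,dw).
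\end{equation}
Thus $S_{s,s'}$ spreads mass over the distance travelled in time $s$. It then either leaves the mass in place or moves it by one long jump. For $\theta\in(0,1)$ set
\begin{equation}\label{e:F}
F_t^{\theta,\gamma}=\sum_{n\ge0}\theta^n\sum_{\substack{s_1,\dots,s_n\in\bD_t\\ s_1+\dots+s_n\le t}}S_{s_1,s_2}S_{s_2,s_3}\cdots S_{s_n,t}\,A_t ,
\end{equation}
where the term $n=0$ is $A_t$. This operator has a density $f_t^{\theta,\gamma}$ with respect to $m$, because $A_t$ does. Define
\[
H^{\theta,\gamma}_t(x,y)=\int_X f_t^{\theta,\gamma}(x,z)\,f_t^{\theta,\gamma}(y,z)\,m(dz).
\]
The Dirichlet form enters $H$ only through its long jumps. Under \cnd{TJ} and for small $\theta$, the function $H^{\theta,\gamma}_t(x,\cdot)$ has bounded integral (Lemma~\ref{l:series}).

\begin{definition}
We say that \HK{} holds if the heat kernel exists and the following is true. For every $\eps\in(0,\frac18]$ and every sufficiently small $\theta>0$, there are constants $C,K_1,K_2$ such that for all $t>0$,
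\[
C^{-1}H^{\theta,-\eps}_{t/K_1}(x,y)\le p_t(x,y)\le C\,H^{\theta,\eps}_{K_2t}(x,y)\qquad\text{for a.e.\ }x,y\in X .
\]
\end{definition}

Our main theorem needs no volume condition other than doubling, and its proof does not use Theorem~\ref{t:ghh}.

\begin{theorem}\label{t:main}
Every Dirichlet form that satisfies \cnd{TJ} and \cnd{LLE} satisfies \HK.
\end{theorem}

\begin{theorem}\label{t:char}
Assume uniform volume growth, reverse doubling and \cnd{TJ}. Then \HK{} holds if and only if \cnd{PI} and \cnd{CS} hold.
\end{theorem}

The next result compares two heat kernels without reference to $H$. Its proof also shows that the two sides of \HK{} agree up to a power close to one.

\begin{theorem}\label{t:stab}
Assume uniform volume growth. Let $\sE$ and $\sE'$ satisfy \cnd{TJ} and \cnd{LLE}, and suppose that $J'\le C_0J$. Then for every $\eps\in(0,1)$ there are $C,K$ such that for all $t>0$,
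\begin{equation}\label{e:stab}
v(t)\,p'_t(x,y)\le C\big(v(t)\,p_{Kt}(x,y)\big)^{1-\eps}\qquad\text{for a.e.\ }x,y\in X.
\end{equation}
In particular, suppose that reverse doubling also holds and that $\sE$ satisfies \cnd{TJ}, \cnd{PI} and \cnd{CS}. Then every bounded perturbation $\sE'$ satisfies \eqref{e:stab}, and also \eqref{e:stab} with $p$ and $p'$ interchanged.
\end{theorem}

\begin{theorem}\label{t:unstab}
Let $X=\bR^3$ with Lebesgue measure, and let $\phi(R)=R^2$. There is a Dirichlet form $\sE$ satisfying all the conditions of Definition~\ref{d:cond} with the following property. If $\sE'$ is obtained from $\sE$ by doubling its jump measure, then for every $C$ there are balls $B,B'$ with
\[
\langle\one_B,P'_1\one_{B'}\rangle>C\sup_{0<u\le C}\langle\one_B,P_u\one_{B'}\rangle .
\]
Consequently one cannot take $\eps=0$ in Theorem~\ref{t:main} or in Theorem~\ref{t:stab}.
\end{theorem}

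\begin{remark}
\begin{enumerate}[(a)]
\item Heat kernels of jump processes often decay polynomially, so it matters that the power in \eqref{e:stab} is close to one. Suppose that, along a sequence of triples $(t,x,y)$ with $D(x,y)/t\to\infty$, we have $v(t)p_{\lambda t}(x,y)=(t/D(x,y))^{\kappa+o(1)}$ for every fixed $\lambda>0$. Then every bounded perturbation has the same exponent $\kappa$.
\item For stable-like jump kernels nothing is lost: under uniform volume growth, \HK{} reduces to the usual stable-like estimate (Remark~\ref{r:stable}).
\item Kassmann, Kim and Kumagai \cite{KKK} conjectured stability up to constants for perturbations of stable L\'evy processes in $\bR^d$. We do not address that conjecture. Theorem~\ref{t:unstab} shows that it has no analogue for general reference processes, and Theorem~\ref{t:stab} gives a substitute.
\end{enumerate}
\end{remark}

\subsection{Outline of the proof}

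For the lower bound we force the process to follow one term of \eqref{e:F}. The upper bound is the main work, and has three steps.
\begin{enumerate}
\item Given a threshold $M$, we mark every jump that is $M$ times too long for the time interval containing it. We cut time at the marks and repeat. A mark has probability of order $M^{-1}$ (\S\ref{ss:marks}).
\item Between consecutive marks, we bound the transition kernel by averaging operators. This loses a factor of about $M^\alpha$ per mark (\S\ref{ss:block}). When $\alpha>1$ the loss exceeds the gain, however $M$ is chosen.
\item We therefore let $M$ depend on the path. Let $N_i$ be the number of marks at the threshold $M_i=M_1^{2^{i-1}}$, for $1\le i\le k$. The sum $\sum_iN_i\log M_i$ has an exponential moment that is bounded independently of $k$. At the index minimizing $N_i\log M_i$, the logarithm of the loss is only $O(1/k)$ times this sum, and can be absorbed (\S\ref{ss:upper}).
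\end{enumerate}
Cutting a path at its long jumps goes back to Meyer. Its use for heat kernel bounds, together with the device of working from both ends of the path, is found in \cite{BGK}. Counting successive exits from balls is the classical route to sub-Gaussian bounds, as in \cite{GT}. The new ingredients are the iterated marking and the choice of threshold in the third step.

\medskip\noindent\textbf{Notation.} The letters $C,c$ denote positive constants that may change from line to line. For non-negative kernels, $Q\le Q'$ means that $Qg\le Q'g$ a.e.\ for all $g\ge0$, and $Q^*$ is the adjoint with respect to $m$. All our kernels respect $m$-null sets (for $J$ this follows from symmetry), so such inequalities may be multiplied.

\section{Proofs}

\subsection{Preliminary estimates}

Let $Z$ be the Hunt process of $\sE$, and let $\tau_B$ be its exit time from $B$. Starting points lie outside a properly exceptional set, which we enlarge when necessary. We use the following standard facts \cite{FOT,CF}. There is no killing, so $Z_{\tau_B}\in X$ when $B$ is a ball and $\tau_B<\infty$. The process almost surely does not jump at a fixed time. If it is conservative, its law on $[0,s]$ under $\bP_m$ is invariant under time reversal. Finally, the L\'evy system and the strong Markov property give, for measurable $\Phi,\Psi\ge0$,
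\begin{multline}\label{e:levy}
\bE_x\sum_{u:\,Z_{u-}\ne Z_u}\Phi(u,Z|_{[0,u)},Z_u)\,\Psi(u,Z_{u+\cdot})\\
=\int_0^\infty\bE_x\int_X\Phi(u,Z|_{[0,u)},w)\,\bE_w[\Psi(u,Z)]\,J(Z_u,dw)\,du .
\end{multline}

The next lemma collects well-known consequences of our hypotheses.

\begin{lemma}\label{l:basic}
Assume \cnd{TJ} and \cnd{LLE}.
\begin{enumerate}[(a)]
\item There is $K_0$ such that $P_u\ge c(s/u)^\alpha A_s$ whenever $u\ge K_0s$.
\item If $B=B(x,R)$ and $u\le\phi(R)$, then $\|P_u^B\|_{L^1\to L^\infty}\le C(\phi(R)/u)^\alpha/V(x,R)$. In particular the heat kernel exists.
\item $Z$ is conservative, and $\sup_{x,R}\bP_x(\tau_{B(x,R)}\le\eta\phi(R))\to0$ as $\eta\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Applying \cnd{LLE} with centres in a countable dense set gives
\[
P_u(x,dy)\ge cV(x,r(u))^{-1}\one_{\{d(x,y)<\delta r(u)\}}\,m(dy).
\]
This implies the claim.

(b) We have $2u\,\sE(f,f)\ge\iint(f(x)-f(y))^2P_u(x,dy)\,m(dx)$. By (a) with $u=K_0s$, it follows that $\|f-A_sf\|_2^2\le Cs\,\sE(f,f)$. If $f$ vanishes outside $B$ and $s\le\phi(R)$, then doubling gives $\|A_sf\|_2^2\le C(\phi(R)/s)^\alpha\|f\|_1^2/V(x,R)$. Optimizing over $s$ yields
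\[
\|f\|_2^{2+2/\alpha}\le CV(x,R)^{-1/\alpha}\big(\phi(R)\sE(f,f)+\|f\|_2^2\big)\|f\|_1^{2/\alpha}.
\]
This Nash inequality implies the stated bound \cite[Theorem~2.1]{CKS}. Since $P_u^B$ increases to $P_u$ as $R\to\infty$, the heat kernel exists.

(c) By \cnd{LLE} and quasi-continuity, $P^B_{\phi(\delta R)}\one_B\ge c$ quasi-everywhere on $B(x,\delta^2R)$, where $B=B(x,R)$. Using countably many balls, we obtain $\bP_x(\tau_{B(x,R)}>c\phi(R))\ge c$ for all starting points and radii. Successive exit times from unit balls therefore tend to infinity, so $Z$ is conservative.

Let $j\ge1$ and $\rho=R/(2j)$. Leaving $B(x,R)$ requires either a jump of length at least $\rho$, or $j$ successive exits from balls of radius $\rho$. Hence
\[
\bP_x(\tau_{B(x,R)}\le u)\le Cu/\phi(\rho)+(1-c)^j\qquad\text{for }u\le c\phi(\rho).
\]
Choose $j$ large and then $u/\phi(R)$ small.
\end{proof}

\begin{lemma}\label{l:series}
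\begin{enumerate}[(a)]
\item For each $\eta>0$ there is $C_\eta$ such that, with $s_{n+1}=t$,
\[
\sum_{s_1,\dots,s_n\in\bD_t}\ \prod_{i=1}^n\Big(\frac{s_i}{s_i\vee s_{i+1}}\Big)^\eta\le C_\eta^n .
\]
\item Assume \cnd{TJ}. There is $\theta_1>0$ such that $\int H_t^{\theta,\gamma}(x,y)\,m(dy)\le C$ for all $\theta\le\theta_1$ and $|\gamma|\le\frac12$.
\item If in addition the volume growth is uniform, then $v(t)H^{\theta,\gamma}_t(x,y)\le C(1\wedge t/D(x,y))$ for the same $\theta$ and $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $s_i=2^{-j_i}t$ and $e_i=j_i-j_{i+1}$. The integers $e_i$ determine the sequence, and the product equals $2^{-\eta\sum e_i^+}$. Since $\sum e_i=j_1\ge0$, we have $\sum e_i^+\ge\frac12\sum|e_i|$. So we may take $C_\eta=\sum_{e\in\mathbb Z}2^{-\eta|e|/2}$.

(b) Summing \cnd{TJ} over dyadic annuli gives $R_{s,s'}\one\le C(s/\hat s)^{1-\gamma}$. The kernel $R_{s,s'}$ is symmetric and $A_s^*\one\le C$. Hence the same bound holds for $S_{s,s'}\one$ and $S_{s,s'}^*\one$. By (a) with $\eta=\frac12$, for small $\theta$ the $n$-th term of \eqref{e:F} and its adjoint map $\one$ to functions bounded by $C2^{-n}$. The claim follows, since $H$ is the density of $FF^*$.

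(c) Let $\mu_x$ be the measure obtained from $F(x,\cdot)$ by omitting the last factor $A_t$. Then $\mu_x(X)\le C$, and
\[
v(t)H(x,y)\le C\,\mu_x\otimes\mu_y\{(z,z'):d(z,z')<2r(t)\}.
\]
It therefore suffices to prove that $\mu_x(B(x,R)^c)\le Ct/\phi(R)$ for $R\ge 2r(t)$. The terms with $n\ge R/(2r(t))$ contribute at most $C2^{-R/(2r(t))}\le Ct/\phi(R)$. In every other term, the averaging operators account for a displacement of less than $R/2$. So one of the $n$ steps must contain a jump of length at least $R/(2n)$. Restricted to such jumps, a step has mass at most
\[
Cs(t/s)^\gamma/\phi(R/2n)\le C(s/\hat s)^{1-\gamma}n^{\beta_2}t/\phi(R).
\]
Summing as in (b) gives the claim.
\end{proof}

\begin{remark}\label{r:stable}
Assume uniform volume growth, and suppose that $J$ has a density comparable to $1/(v(D)D)$, where $D=D(x,y)$. In the proof of (c), we may then bound the long jump by its density instead of its mass. This gives
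\[
H_t^{\theta,\gamma}\le C\Big(\frac1{v(t)}\wedge\frac t{v(D)D}\Big).
\]
The reverse inequality comes from the term $n=0$ and the term $n=2$, $s_1=s_2=2^{-j}t$, for a suitable fixed $j$.
\end{remark}

From here to the end of \S\ref{ss:upper}, we assume \cnd{TJ} and \cnd{LLE}.

\subsection{The lower bound}

Let $J_s(z,dw)=\one_{\{D(z,w)\ge s\}}J(z,dw)$ and $\widehat S_s=A_s+sA_sJ_s$.

\begin{lemma}\label{l:step}
There are $K'\ge K_0$ and $c_1>0$ with the following property. If $T>K's$, and if $Q$ is a kernel with $P_u\ge Q$ for all $u\in[T-K's,T]$, then $P_T\ge c_1\widehat S_sQ$.
\end{lemma}

\begin{proof}
Put $R=r(s)$. Choose constants $\lambda_1,\lambda_2\ge2$, independent of $s$, with $\delta r(\lambda_1s)\ge2R$ and $\phi(\delta\lambda_2R)\ge2\lambda_1s$. Split $J_s=J^++J^-$, where $J^+$ consists of the jumps of length at least $2\lambda_2R$.

Let $B=B(x_0,\lambda_2R)$. By \cnd{LLE}, $P_u^B\ge cA_s$ on $B(x_0,R)$ for $u\in[\lambda_1s,2\lambda_1s]$. Every jump of $J^+$ from $B$ leaves $B$. Applying \eqref{e:levy} to the exit from $B$, and taking $K'\ge2\lambda_1$, we get
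\[
P_T\ge\int_{\lambda_1s}^{2\lambda_1s}P_u^BJ^+P_{T-u}\,du\ge c\,sA_sJ^+Q\qquad\text{on }B(x_0,R).
\]
Countably many such balls cover $X$.

Next let $s'=\phi((2\lambda_2+1)R)$. The symmetry of $J$ and \cnd{TJ} give $A_s+sA_sJ^-\le CA_{s'}$. By Lemma~\ref{l:basic}(a), $A_{s'}Q\le CP_{K_0s'}Q\le CP_T$, provided that $K'$ is so large that $K's\ge K_0s'$. Adding the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:main}]
By Lemma~\ref{l:basic}(a), $P_u\ge cA_t$ for $u\in[K't,2K't]$. Let $s_1+\dots+s_n\le t$. Lemma~\ref{l:step} and downward induction on $i$ show that
\[
P_u\ge c\,c_1^{\,n-i+1}\widehat S_{s_i}\cdots\widehat S_{s_n}A_t\qquad\text{for }K'(t+s_i+\dots+s_n)\le u\le2K't .
\]
For $\gamma=-\eps$ we have $S_{s,s'}\le(s/\hat s)^\eps\widehat S_s$. Hence Lemma~\ref{l:series}(a) gives
\[
F_t^{\theta,-\eps}\le C\sum_{n\ge0}(\theta C_\eps/c_1)^nP_{2K't}\le CP_{2K't}
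\]
whenever $\theta\le c_1/(2C_\eps)$. Multiplying by the adjoint inequality yields $H_t^{\theta,-\eps}\le Cp_{4K't}$.
\end{proof}

\subsection{Marking the jumps of a path}\label{ss:marks}

Fix $h>0$. For a bounded open time interval $I$, write $|I|_h=|I|\wedge h$. Given a c\`adl\`ag path $Z$, put $\Delta_u=D(Z_{u-},Z_u)$. For $M\ge1$, we call $I$ \emph{$M$-calm} if $\Delta_u<M|I|_h$ for all $u\in I$.

Define finite sets $\Pi_j\subset I$ by $\Pi_0=\emptyset$ and
\[
\Pi_{j+1}=\Pi_j\cup\{u\in I\setminus\Pi_j:\Delta_u\ge M|I_u|_h\},
\]
where $I_u$ is the component of $I\setminus\Pi_j$ that contains $u$. The elements of $\sM_M(I)=\bigcup_j\Pi_j$ are the \emph{marks} at threshold $M$. If there are finitely many marks, the components of $I\setminus\sM_M(I)$ are $M$-calm. We call them \emph{blocks}.

We also need to measure how far the path wanders. Let $\nu(I,\rho)$ be the largest $l$ for which there are times $u_1<v_1\le u_2<\dots\le u_l<v_l$ in $I$ with $d(Z_{u_j},Z_{v_j})>\rho$ for all $j$.

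\begin{lemma}\label{l:marks}
\begin{enumerate}[(a)]
\item If $I'\subset I$, then $\sM_M(I)\cap I'\subset\sM_M(I')$. Moreover, $\sM_M(I)$ does not shrink when $M$ or $h$ is decreased.
\item If $\Pi\subset\sM_M(I)$ is finite, then $\sM_M(I)=\Pi\cup\bigcup_{I'}\sM_M(I')$, where $I'$ runs over the components of $I\setminus\Pi$.
\item For finite $\Pi\subset I$ and $I'$ as in (b), the quantity
\begin{equation}\label{e:w}
\#\Pi+\sum_{I'}\nu\big(I',r(M|I'|_h)\big)
\end{equation}
does not decrease when $\Pi$ is enlarged, or when $M$ or $h$ is decreased.
\end{enumerate}
\end{lemma}

\begin{proof}
Shortening $I_u$, or decreasing $M$ or $h$, makes it easier for $u$ to be marked. So (a) follows by induction on $j$.

In (b), one inclusion follows from (a). For the other, choose $j_0$ with $\Pi\subset\Pi_{j_0}$. The same induction shows that the $j$-th stage of the marking of $I'$ is contained in $\Pi_{j_0+j}$.

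For (c), note that $\nu(I',\rho)$ is non-increasing in $\rho$. Adding a point to $\Pi$ destroys at most one of the increments counted by $\nu$. Indeed, an increment that starts at the new point can be moved slightly to the right.
\end{proof}

Let $a\ge1$, let $k\ge1$ be an integer, and let $M_1$ be a power of two. For $1\le i\le k$, set $M_i=M_1^{2^{i-1}}$ and $N_i(I)=\#\sM_{M_i}(I)$. Then
\begin{equation}\label{e:lac}
\sum_{i'\le i}\log M_{i'}\le2\log M_i .
\end{equation}
Let $W(I)$ be the quantity \eqref{e:w} for $M=M_1$ and $\Pi=\sM_{M_1}(I)$. It is infinite if $N_1(I)=\infty$. Define
\[
Y(I)=\sum_{i=1}^kN_i(I)\log M_i,\qquad \Xi(I)=aW(I)+\tfrac14Y(I).
\]
These quantities depend only on the path in $I$, and are invariant under time reversal.

We record some consequences of Lemma~\ref{l:marks}. First, $W(I)$ does not decrease when $h$ is decreased, and
\begin{equation}\label{e:nuW}
\nu\big(I,r(M_i|I|_h)\big)\le W(I).
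\end{equation}
Second, if a continuity point of the path splits $I$ into $I'$ and $I''$, then
\begin{equation}\label{e:sub}
\Xi(I)\le a+\Xi(I')+\Xi(I'').
\end{equation}
Third, if $\Pi\subset\sM_{M_i}(I)$ is finite, then, summing over the components of $I\setminus\Pi$,
\begin{equation}\label{e:add}
W(I)=\#\Pi+\sum_{I'}W(I'),\qquad N_{i'}(I)=\#\Pi+\sum_{I'}N_{i'}(I')\quad(i'\le i).
\end{equation}

\begin{lemma}\label{l:moment}
If $M_1$ is large enough, depending on $a$ but not on $k$ or $h$, then
\[
\bE_x\,e^{\Xi((0,s))}\le e^{2a(1+s/h)}\qquad\text{for all starting points $x$ and all }s>0 .
\]
\end{lemma}

\begin{proof}
It suffices to bound the expectation by $2$ when $s\le h$. The general case then follows from \eqref{e:sub} and the Markov property, on cutting $(0,s)$ into $\lceil s/h\rceil$ equal pieces.

Let $I=(0,s)$ with $s\le h$. All suprema in this proof are over $x$ and $s\le h$. Put
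\[
\Xi_0(I)=a\,\nu\big(I,r(M_1|I|)\big),\qquad
\Xi_i(I)=aW(I)+\tfrac14\sum_{i'\le i}N_{i'}(I)\log M_{i'}\quad(1\le i\le k),
\]
and let $z_i=\sup\bE_xe^{\Xi_i(I)}$. We must show that $z_k\le2$.

If $\nu(I,\rho)\ge l$, the path makes $l$ successive exits from balls of radius $\rho/2$ before time $s$. Take $\rho=r(M_1s)$. By Lemma~\ref{l:basic}(c), this event has probability at most $\omega^l$, where $\omega\to0$ as $M_1\to\infty$. Thus $z_0\le\frac32$ for large $M_1$.

Now let $i\ge1$. If $I$ is $M_i$-calm, then $N_i(I)=0$ and $\Xi_i(I)=\Xi_{i-1}(I)$. Otherwise there is $u\in I$ with $\Delta_u\ge M_is$, and such a $u$ is a mark. By \eqref{e:add} and \eqref{e:lac},
\begin{align*}
N_i(I)&=1+N_i((0,u))+N_i((u,s)),\\
\Xi_i(I)&\le a+\tfrac12\log M_i+\Xi_i((0,u))+\Xi_i((u,s)).
\end{align*}
By \cnd{TJ}, such jumps occur at rate at most $C/(M_is)$. We sum over them using \eqref{e:levy}.

The first relation shows that $q=\sup\bP_x(N_i(I)=\infty)$ satisfies $q\le2Cq/M_i$. Hence $q=0$ for large $M_1$. Both relations together show that $z_{i,n}=\sup\bE_x[e^{\Xi_i(I)};N_i(I)<n]$ satisfies
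\[
z_{i,0}=0,\qquad z_{i,n+1}\le z_{i-1}+Ce^aM_i^{-1/2}z_{i,n}^2 .
\]
Take $M_1$ so large that $4Ce^a\sum_{i\ge1}M_1^{-2^{i-2}}\le\frac12$. Induction on $i$ and $n$, with monotone convergence as $n\to\infty$, gives
\[
z_i\le\tfrac32+4Ce^a\sum_{i'\le i}M_{i'}^{-1/2}\le2 .\qedhere
\]
\end{proof}

\subsection{The transition kernel of a block}\label{ss:block}

Fix a power of two $L$ such that $r(Lb)\ge5r(2b)$ for all $b>0$. Let $M=M_i$ be one of the thresholds. For $s>0$, let $\sigma(s)$ be the largest element of $\bD_h$ that does not exceed $s$. Then $\sigma(s)\le s\wedge h<2\sigma(s)$. With $I=(0,s)$ and $l\ge0$, define
\[
Q_{s,l}\,g(x)=\bE_x\Big[e^{\Xi(I)/4}g(Z_s);\ I\text{ is $M$-calm},\ \nu\big(I,r(M|I|_h)\big)=l\Big].
\]
By time reversal, $Q_{s,l}$ is symmetric. The weight $e^{\Xi/4}$ will later pay for the loss in the following estimate.

\begin{lemma}\label{l:block}
There is a constant $C_1$, independent of $a,k,M_1$ and $h$, with the following property. If $M_1$ is large enough depending on $a$, and $b=M\sigma(s)$, then
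\[
Q_{s,l}\le M^{\alpha+1}e^{2as/h}\,(C_1e^{-a/4})^l\,A_bA_{Lb}^{\,l+1}A_b .
\]
\end{lemma}

\begin{proof}
Put $\rho=r(M|I|_h)$, so that $r(b)\le\rho\le r(2b)$. Write $x\sim y$ if there is a chain $x=z_0,\dots,z_{l+1}=y$ with $d(z_j,z_{j+1})<3\rho$ for all $j$.

On the event in the definition of $Q_{s,l}$, all jumps in $I$ are shorter than $\rho$. Consider the successive exits from balls of radius $2\rho$, each centred at the previous exit point. Each exit gives a displacement in $[2\rho,3\rho)$, so at most $l$ of them occur in $I$. Hence almost surely $Z_0\sim Z_s$, and the path stays within distance $(3l+2)\rho$ of $Z_0$ up to time $s$.

Let $I'$ and $I''$ be the two halves of $I$. By \eqref{e:nuW} we have $\Xi(I)\ge al$. Together with \eqref{e:sub}, this gives
\[
e^{\Xi(I)/4}\le e^{-al/4}e^{\Xi(I)/2}\le e^{-al/4}e^{a/2}\big(e^{\Xi(I')}+e^{\Xi(I'')}\big).
\]
Let $f,g\ge0$, with $f$ supported in $B(x_0,\rho)$. The paths that contribute to $\langle f,Q_{s,l}g\rangle$ stay in $B=B(x_0,(3l+4)\rho)$. For the term $e^{\Xi(I')}$, we apply Lemma~\ref{l:moment} on $I'$ and bound the evolution on $I''$ by $P^B_{s/2}$. For the term $e^{\Xi(I'')}$, we reverse time and do the same. This yields
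\[
\langle f,Q_{s,l}g\rangle\le 2e^{-al/4}e^{5a/2}e^{2as/h}\,\|P^B_{s/2}\|_{L^1\to L^\infty}\|f\|_1\|g\|_1 .
\]
Since $s\ge\sigma(s)$, Lemma~\ref{l:basic}(b) bounds the operator norm by $C^{l+1}M^\alpha/V(x_0,\rho)$. Therefore $Q_{s,l}$ has a density bounded by
\begin{equation}\label{e:Qdens}
C^{l+1}e^{-al/4}e^{5a/2}e^{2as/h}M^\alpha\,\frac{\one_{\{x\sim y\}}}{V(x,\rho)} .
\end{equation}

Suppose that $x\sim y$, with chain $(z_j)$. The density of $A_bA_{Lb}^{l+1}A_b$ at $(x,y)$ is an integral over intermediate points $w_0,\dots,w_{l+1}$. Restrict it to $w_j\in B(z_j,r(b))$. Then $d(w_j,w_{j+1})<5r(2b)\le r(Lb)$. By doubling, the density is at least $c^{l+1}/V(x,\rho)$. Compare this with \eqref{e:Qdens}, and take $M_1\ge Ce^{5a/2}$ to absorb the remaining constant.
\end{proof}

\subsection{The upper bound}\label{ss:upper}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:main}]
Let $\theta\in(0,1)$ and $\eps\in(0,\frac18]$. We choose the parameters in the following order.
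\begin{itemize}
\item Take $a\ge1$ with $C_1e^{-a/4}\le\theta/2$.
\item Take $k$ with $(k-2)\eps/2\ge\alpha+2$.
\item Take a power of two $M_1\ge4L\theta^{-3}e^{a/4}$ for which Lemmas~\ref{l:moment} and~\ref{l:block} hold.
\item Take a power of two $K\ge35LM_k$.
\end{itemize}
Fix $t>0$, and put $I=(0,t)$ and $T=Kt$. The operators $S_{s,s'}$ below are those of \eqref{e:step}, with $\gamma=\eps$ and with $T$ in place of $t$. We write $\mathbf H$ for the operator with density $H_T^{\theta,\eps}$.

\medskip\noindent\textbf{Step 1: choosing the scales for each path.}
Consider $h=t/n$ for $n=1,2,4,\dots$. By Lemma~\ref{l:moment},
\[
\bP_x(W(I)>32n)\le e^{2a(1+n)-32an}\longrightarrow0 .
\]
So almost surely there is a least $n$ with $W(I)\le32n$. For this $n$, let $i$ be the least index that minimizes $N_i(I)\log M_i$, and let $N=N_i(I)$. Let $\Omega_{n,i,N}$ be the event that these choices produce the values $n,i,N$. The events $\Omega_{n,i,N}$ partition the sample space, up to a null set.

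Fix $n,i,N$, put $h=t/n$ and $M=M_i$, and work on $\Omega_{n,i,N}$. Let $u_1<\dots<u_N$ be the marks at threshold $M$. Let $I_0,\dots,I_N$ be the blocks, with lengths $s_0,\dots,s_N$. Put
\[
\sigma_j=\sigma(s_j),\qquad b_j=M\sigma_j,\qquad l_j=\nu\big(I_j,r(M|I_j|_h)\big),\qquad
\Lambda_j=\frac{\Delta_{u_j}\wedge T}{b_{j-1}\vee b_j}.
\]
Halving $h$ does not decrease $W(I)$, so the minimality of $n$ gives $W(I)\ge16(n-1)$. With \eqref{e:nuW} and \eqref{e:add}, we obtain
\begin{equation}\label{e:budget}
\sum_jl_j\le32n,\qquad 16(n-1)\le N+\sum_jW(I_j).
\end{equation}

Let $i'\ge i$. Every mark at threshold $M_{i'}$ is one of the $u_j$. At the stage when it was marked, its component contained both $I_{j-1}$ and $I_j$. Hence $\Delta_{u_j}\ge M_{i'}(\sigma_{j-1}\vee\sigma_j)$. Since $T\ge M_kh$, it follows that $M_{i'}\le M\Lambda_j$. The case $i'=i$ shows that
\begin{equation}\label{e:long}
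\Delta_{u_j}\ge b_{j-1}\vee b_j\qquad(1\le j\le N).
\end{equation}
By \eqref{e:lac}, each $u_j$ contributes at most $2\log(M\Lambda_j)$ to $Y(I)$. By \eqref{e:add}, the other marks contribute $\sum_jY(I_j)$ in total. On the other hand, $Y(I)\ge kN\log M$ by the choice of $i$. Therefore
\begin{equation}\label{e:pigeon}
(k-2)N\log M\le\sum_{j=0}^NY(I_j)+2\sum_{j=1}^N\log\Lambda_j .
\end{equation}
Multiply the second inequality of \eqref{e:budget} by $a/4$, and \eqref{e:pigeon} by $\eps/2\le\frac1{16}$. Adding and exponentiating, we find that on $\Omega_{n,i,N}$,
\begin{equation}\label{e:key}
1\le e^{-4a(n-1)}\big(e^{a/4}M^{-\alpha-2}\big)^N\prod_{j=0}^Ne^{\Xi(I_j)/4}\prod_{j=1}^N\Lambda_j^\eps .
\end{equation}

\medskip\noindent\textbf{Step 2: expanding at the marks.}
Define $G\,g(x)=\bE_x[g(Z_t);\Omega_{n,i,N}]$, and insert \eqref{e:key} in the expectation. We can only increase the result by summing over all $N$-tuples of jump times for which the intervening intervals are $M$-calm, \eqref{e:long} holds, and $\sum l_j\le32n$. Applying \eqref{e:levy} $N$ times gives
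\begin{equation}\label{e:expand}
G\le e^{-4a(n-1)}\big(e^{a/4}M^{-\alpha-2}\big)^N\sum_{\sum l_j\le32n}\ \int_{\sum s_j=t}Q_{s_0,l_0}J^{(1)}Q_{s_1,l_1}\cdots J^{(N)}Q_{s_N,l_N}\,ds .
\end{equation}
Here $ds$ is Lebesgue measure in any $N$ of the $N+1$ variables, and $J^{(j)}$ is the symmetric kernel
\[
J^{(j)}(z,dw)=\one_{\{D(z,w)\ge b_{j-1}\vee b_j\}}\Big(\frac{D(z,w)\wedge T}{b_{j-1}\vee b_j}\Big)^\eps J(z,dw).
\]

Split the integral according to the index $*\in\{0,\dots,N\}$ of a longest block, and according to the values $\sigma_0,\dots,\sigma_N$. Only values satisfying
\begin{equation}\label{e:classes}
\sum_j\sigma_j\le t,\qquad \sigma_*\ge\frac{t}{2(N+1+n)}
\end{equation}
can occur. Put $U_j=A_{b_j}A_{Lb_j}^{l_j+1}A_{b_j}$. Apply Lemma~\ref{l:block} to the blocks with $j\le*$, and its adjoint to the blocks with $j>*$. The factors $e^{2as_j/h}$ multiply to $e^{2an}$.

We integrate in the variables $s_j$ with $j\ne*$, using
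\[
1\le e^n\prod_{j\ne*}e^{-s_j/h},\qquad \int_{\{s:\,\sigma(s)=\sigma_j\}}e^{-s/h}\,ds\le\sigma_j\le b_j .
\]
The corresponding part of the integral in \eqref{e:expand} is then at most
\begin{equation}\label{e:piece}
e^{2an+n}M^{(\alpha+1)(N+1)}(\theta/2)^{\sum l_j}\ \mathcal L\,U_*\,\mathcal R^*,
\end{equation}
where
\[
\mathcal L=(b_0U_0J^{(1)})\cdots(b_{*-1}U_{*-1}J^{(*)}),\qquad
\mathcal R=(b_NU_NJ^{(N)})\cdots(b_{*+1}U_{*+1}J^{(*+1)}).
\]
Empty products are the identity.

\medskip\noindent\textbf{Step 3: comparison with $\mathbf H$.}
All the numbers $b_j$ and $Lb_j$ lie in $\bD_T$. Directly from \eqref{e:step},
\[
A_b\le L\,S_{b,Lb},\qquad A_{Lb}\le S_{Lb,Lb},\qquad A_{Lb}\le S_{Lb,b},
\]
and
\[
b_jA_{b_j}J^{(j+1)}\le S_{b_j,b_{j+1}},\qquad b_jA_{b_j}J^{(j)}\le S_{b_j,b_{j-1}}.
\]
It remains to treat the last factor $A_{b_*}$ of $U_*$. We have $r(T)\ge4r(b_*)$. By doubling, the density of $A_{b_*}A_TA_T^*A_{b_*}^*$ at $(z,z')$ is at least $c/V(z,r(T))$ whenever $d(z,z')<r(b_*)$. Also $A_{b_*}\le(T/b_*)S_{b_*,T}$. Hence
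\[
A_{b_*}\le C(T/b_*)^{\alpha+2}\,(S_{b_*,T}A_T)(S_{b_*,T}A_T)^*,
\]
and $T/b_*\le2K(N+1+n)$ by \eqref{e:classes}.

Thus $\mathcal LU_*\mathcal R^*$ is at most $CL^{N+1}(N+1+n)^{\alpha+2}$ times a product $E_1E_2^*$, where $E_1$ and $E_2$ have the form $S\cdots SA_T$ occurring in \eqref{e:F}. From now on $C$ may depend on all the parameters chosen at the start of the proof. Each block contributes the $l_j+3$ scales
\[
b_j,\ Lb_j,\ \dots,\ Lb_j,\ b_j .
\]
The sequence of scales of $E_1$ lists these for $j=0,\dots,*$. That of $E_2$ lists them for $j=N,\dots,*+1$, and ends with one more entry $b_*$. The sum of either sequence is at most
\[
\sum_j(l_j+3)Lb_j\le LM\Big(h\sum_jl_j+3\sum_j\sigma_j\Big)\le35LMt\le T .
\]
So both sequences are admissible in \eqref{e:F}.

For fixed $*$ and $(l_j)$, different choices of $(\sigma_j)$ give different pairs of sequences. Each pair has $1+\sum_j(l_j+3)$ entries in total. Consequently,
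\[
\sum_{(\sigma_j)}\mathcal LU_*\mathcal R^*\le CL^{N+1}(N+1+n)^{\alpha+2}\,\theta^{-1-\sum_j(l_j+3)}\,\mathbf H .
\]
Insert this bound in \eqref{e:piece} and \eqref{e:expand}. There are $N+1$ choices of $*$, and the sum over each $l_j$ contributes at most $\sum_l2^{-l}=2$. Since $-4an+2an+n\le-n$, we obtain
\[
G\le C(N+1)(N+1+n)^{\alpha+2}e^{-n}\Big(\frac{2L\theta^{-3}e^{a/4}}{M}\Big)^N\mathbf H .
\]
The expression in the last bracket is at most $\frac12$, by the choice of $M_1$. Summing over $n$, $N$ and $1\le i\le k$ gives $P_t\le C\mathbf H$, that is, $p_t\le CH^{\theta,\eps}_{Kt}$.
\end{proof}

\subsection{Characterization, stability and an application}

\begin{proof}[Proof of Theorem~\ref{t:char}]
By Theorems~\ref{t:ghh} and~\ref{t:main}, it suffices to deduce \cnd{LLE} from \HK. We follow the usual argument for killed kernels. The term $n=0$ of \eqref{e:F} and Lemma~\ref{l:series}(c) give, almost everywhere,
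\[
p_t(x,y)\ge\frac c{v(t)}\quad\text{if }d(x,y)<c\,r(t),\qquad\qquad p_t(x,y)\le\frac{Ct}{v(t)D(x,y)} .
\]
Let $\delta$ be small, $B=B(x_0,R)$ and $t\le\phi(\delta R)$. Let $f,g\ge0$ be continuous and supported in $B(x_0,\delta r(t))$. For $u\in[t/2,t]$,
\[
P_ug\le C\delta^{\beta_1}\|g\|_1/v(t)\qquad\text{a.e.\ on }\{d(x_0,\cdot)>R/2\}.
\]
By quasi-continuity, and right continuity in $u$, this bound holds quasi-everywhere on that set, for all such $u$ simultaneously. The strong Markov property at $\tau_B$ then gives
\[
(P_{t/2}-P^B_{t/2})P_{t/2}\,g\le C\delta^{\beta_1}\|g\|_1/v(t)\qquad\text{a.e.\ on }B.
\]
The same holds for $f$. Therefore
\begin{align*}
\langle f,(P_t-P_t^B)g\rangle&=\langle f,(P_{t/2}-P_{t/2}^B)P_{t/2}\,g\rangle+\langle g,(P_{t/2}-P^B_{t/2})P^B_{t/2}f\rangle\\
&\le C\delta^{\beta_1}\|f\|_1\|g\|_1/v(t).
\end{align*}
Since $\langle f,P_tg\rangle\ge c\|f\|_1\|g\|_1/v(t)$, we obtain \cnd{LLE} for small $\delta$.
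\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stab}]
We may assume that $C_0\ge1$. Put $\eta=\eps/8$, and take $\theta$ small. The kernel $H^{\theta/C_0,\eta}$ built from $J'$ is at most the kernel $H^{\theta,\eta}$ built from $J$. So Theorem~\ref{t:main} gives $p'_t\le CH_T^{\theta,\eta}$, where $T$ is a fixed multiple of $t$.

By \eqref{e:step}, $H^{\theta,\gamma}_T(x,y)$ is the integral of the $\gamma$-th power of a positive weight against a measure that does not depend on $\gamma$. It is therefore log-convex in $\gamma$. Write $\eta=(1-\lambda)(-\eta)+\lambda/2$, so that $\lambda=4\eta/(1+2\eta)\le\eps$. H\"older's inequality and Lemma~\ref{l:series}(c) give
\[
v(T)H_T^{\theta,\eta}\le\big(v(T)H_T^{\theta,-\eta}\big)^{1-\lambda}\big(v(T)H^{\theta,1/2}_T\big)^{\lambda}\le C\big(v(T)H_T^{\theta,-\eta}\big)^{1-\eps}.
\]
The lower bound of Theorem~\ref{t:main}, applied to $\sE$, now yields \eqref{e:stab}. The last assertion of the theorem follows from Theorem~\ref{t:ghh}.
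\end{proof}

As an application, we treat singular stable-like processes on nilpotent groups. They are continuum counterparts of walks studied in \cite{CKSWZ}.

\begin{corollary}
Let $X$ be a Carnot group with Haar measure $m$, Carnot--Carath\'eodory metric $d$, and orthonormal horizontal basis $\xi_1,\dots,\xi_q$. Let $0<\beta<2$, and let $\kappa$ be a symmetric measurable function on $X\times X$, bounded between two positive constants. Let $\sE$ be the closure of the form
\[
\frac12\sum_{i=1}^q\int_X\int_\bR\big(f(xe^{u\xi_i})-f(x)\big)^2\,\kappa(x,xe^{u\xi_i})\,\frac{du}{|u|^{1+\beta}}\,m(dx),
\]
defined on compactly supported Lipschitz functions. Then $\sE$ satisfies \HK{} with $\phi(R)=R^\beta$. Moreover, \eqref{e:stab} holds in both directions between its heat kernel and that of the L\'evy process with $\kappa\equiv1$.
\end{corollary}

\begin{proof}
The volume $V(x,R)$ is a constant times a power of $R$. Since $d(x,xe^{u\xi_i})=|u|$, the condition \cnd{TJ} holds. Since $\beta<2$, Lipschitz cutoff functions give \cnd{CS}.

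To check \cnd{PI}, let $B$ be a ball of radius $R$, and let $g$ be within distance $2R$ of the identity. By \cite[Lemma~1.40]{FS}, $g$ is a product of a bounded number of elements $e^{u\xi_i}$ with $|u|\le C'R$. Write each of them as $e^{w\xi_i}e^{(u-w)\xi_i}$, and average over $w\in[2C'R,3C'R]$. The right invariance of $m$ gives
\[
\int_B(f(xg)-f(x))^2\,m(dx)\le CR^\beta\,\Gamma_{B'}(f)(B'),
\]
where $B'$ is a fixed dilate of $B$. Averaging over $g$ proves \cnd{PI}. Now apply Theorems~\ref{t:char} and~\ref{t:stab}.
\end{proof}

\subsection{Failure of stability up to constants}

\begin{proof}[Proof of Theorem~\ref{t:unstab}]
For each $k\ge1$ we will choose $\rho_k\in(0,1)$ and $R_k\ge4$. Place collinear points $x_{k,0},\dots,x_{k,k}$ in this order, with spacing $R_k$. Do this so that the sets $\bigcup_iB(x_{k,i},R_k)$ are disjoint for different $k$. From each $x\in B(x_{k,i},\rho_k)$, allow a jump at rate $R_k^{-2}$ to $x+x_{k,j}-x_{k,i}$, for each $j=i\pm1$ in $\{0,\dots,k\}$. Allow no other jumps. This defines a symmetric measure $J$.

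Let $\sE$ and $\sE'$ be the forms on $H^1(\bR^3)$ with local part $\frac12\int|\nabla f|^2$ and jump measures $J$ and $2J$. They satisfy \cnd{TJ} by construction, \cnd{PI} by the classical Poincar\'e inequality, and \cnd{CS} with Lipschitz cutoff functions. By Theorem~\ref{t:ghh}, they also satisfy \cnd{LLE}.

Fix $k$, and write $\rho=\rho_k$ and $R=R_k$. Let $\mathsf W$ be a Brownian motion started uniformly in $B(0,\rho)$. Put
\[
\ell_u=\int_0^u\one_{\{|\mathsf W_s|<\rho\}}\,ds,\qquad O_u=\Big\{\sup_{s\le u}|\mathsf W_s|<R/2\Big\}.
\]
By transience, $\mu=\bE\,\ell_\infty^k$ is finite and positive. By scaling, $\bE\,\ell_1^k/\mu\to1$ as $\rho\to0$. Choose $\rho$ so that $\bE\,\ell_1^k\ge\frac34\mu$. Then use the Gaussian tail to choose $R$ so large that
\[
\bP(O_k^c)\le\frac{\mu}{4\,k!\,R^{2k}} .
\]

Let $B=B(x_{k,0},\rho)$ and $B'=B(x_{k,k},R/2)$. Start the process with jump measure $\lambda J$ uniformly in $B$, where $\lambda\in\{1,2\}$. On the event $O_u$, its position at time $u$ can be realized as $\mathsf W_u+x_{k,\mathsf I(\ell_u)}$. Here $\mathsf I$ is an independent walk on $\{0,\dots,k\}$ that starts at $0$ and moves to each neighbour at rate $\lambda R^{-2}$. This position lies in $B'$ exactly when $\mathsf I(\ell_u)=k$. Moreover,
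\[
e^{-2\lambda s/R^2}\frac{(\lambda s)^k}{k!\,R^{2k}}\le\bP(\mathsf I(s)=k)\le\frac{(\lambda s)^k}{k!\,R^{2k}} .
\]
Since $\ell_1\le1$, we have $\bE[\ell_1^k;O_1]\ge\frac34\mu-\bP(O_1^c)\ge\mu/2$. Hence, for all $u\le k$,
\[
\frac{\langle\one_B,P_1'\one_{B'}\rangle}{m(B)}\ge\frac{2^k\mu}{2e\,k!\,R^{2k}},\qquad
\frac{\langle\one_B,P_u\one_{B'}\rangle}{m(B)}\le\frac{2\mu}{k!\,R^{2k}} .
\]
The ratio of the left-hand sides is at least $2^k/(4e)$. Taking $k$ large proves the first assertion, and rules out \eqref{e:stab} with $\eps=0$.

Finally, suppose that \HK{} held with $\eps=0$ for both forms. The kernel $H^{\theta/2,0}$ built from $2J$ is at most the kernel $H^{\theta,0}$ built from $J$. We would therefore get $p'_1\le Cp_K$ for some constants $C$ and $K$, which we have just excluded.
\end{proof}

\end{document}
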